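\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\posit}{\mathcal{P}}
\newcommand{\cone}{\widehat{\Pi}}
\newcommand{\yhat}{\hat{y}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Gtop}{G^{\mathrm{top}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

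\title{Uniqueness of cluster structures on positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate ring of an open positroid variety carries many cluster structures.
Pressland showed that the source-labelled and target-labelled structures quasi-coincide, and Wu extended this to all structures defined by relabelled plabic graphs.
In this article, we remove the assumption that the structures come from graphs.
We show that a cluster structure quasi-coincides with the standard one, up to rescaling by constants and reversing components of its quiver, if and only if one of its clusters consists of factors of Pl\"ucker coordinates.
An equivalent condition is that every non-zero Pl\"ucker coordinate is a cluster monomial up to a scalar.
Along the way, we prove that cluster monomials on the Grassmannian restrict to cluster monomials or to zero.
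When the $g$-vector fan is dense, as it is for every positroid variety in $\Gr(2,n)$, $\Gr(3,9)$ or $\Gr(4,8)$, we obtain uniqueness with no hypothesis on the cluster structure.
\end{abstract}

\maketitle

\section{Introduction}

Open positroid varieties stratify the Grassmannian $\Gr(k,n)$ \cite{KLS}, extending Postnikov's cell decomposition of its totally non-negative part \cite{Pos}.
Each is described by a family of reduced plabic graphs, and each such graph gives a quiver whose vertices carry Pl\"ucker coordinates.
Scott \cite{Sco}, for the largest stratum, and Galashin and Lam \cite{GL}, in general, proved that this seed generates the coordinate ring $R$ as a cluster algebra.

The resulting cluster structure depends on choices.
Faces may be labelled using the sources or the targets of strands, and the two rules give different cluster variables.
Muller and Speyer \cite[Rem.~4.7]{MS} predicted that the two structures \emph{quasi-coincide}, so that they differ only by frozen factors.
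This was proved by Pressland \cite[Thm.~6.16]{Pre} using categorification, and again by Casals, Le, Sherman-Bennett and Weng \cite{CLSBW} using weaves.
Fraser and Sherman-Bennett \cite{FSB} found further structures by permuting the boundary labels of plabic graphs, and conjectured that these too quasi-coincide with the others.
Their conjecture was recently settled by Wu \cite{Wu}.

All of these results compare explicitly constructed structures.
In this paper, we start from an arbitrary cluster structure $\nu$ on $R$.
There are two trivial ways to modify $\nu$: one may rescale the variables by constants, and one may reverse the arrows on a connected component of the mutable quiver.
Our main result, Theorem~\ref{t:main}, says that \emph{up to these operations, $\nu$ quasi-coincides with the target-labelled structure as soon as one of its clusters consists of Pl\"ucker coordinates}.
Nothing is assumed about the shape of the quiver, and the labels need not be weakly separated.
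It is even enough that each variable of the cluster divides the non-zero restriction of some cluster variable of the Grassmannian.
The same theorem shows that, in this sense, \emph{$R$ has exactly one cluster structure in which all non-zero Pl\"ucker coordinates are cluster monomials}.
The theorems of Pressland and Wu follow as special cases, with no rescaling or reversal (Corollary~\ref{c:known}).

For many positroids we can drop the hypothesis altogether.
By Corollary~\ref{c:tame}, \emph{if the $g$-vector fan is dense, then all cluster structures on $R$ quasi-coincide up to rescaling and reversal}.
This covers every positroid of finite or affine cluster type, and every positroid in $\Gr(k,n)$ when $(k-2)(n-k-2)\leq4$.
We do not know whether the same is true for all positroids.
Uniqueness can fail for other cluster varieties, by an example of Zhou \cite{Zho}.

The main theorem has two ingredients.
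The first is that the variables of any Grassmannian cluster restrict to zero or to cluster monomials of a single seed of $R$ (Theorem~\ref{t:restrict}).
For an individual Pl\"ucker coordinate, this is due to M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV}; we obtain the general statement by identifying restriction with Qin's freezing operator \cite{Qin-freeze}.
The second holds for any upper cluster algebra of full rank: a second cluster structure is determined once the variables of one of its clusters are known, individually, to be cluster monomials of the first (Theorem~\ref{t:one-cluster}).
This may be compared with Cao and Li's unistructurality theorem \cite{CL-uni}, which assumes that the two structures share all of their cluster variables.
Like Wu, we use irreducibility to pass from cluster monomials to cluster variables, and then check pairwise compatibility.
Wu derives compatibility from weak separation through a categorification, whereas we show that it is automatic.

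We recall the combinatorics of positroids in Section~\ref{s:positroids} and discuss quasi-coincidence in Section~\ref{s:quasi}.
The two ingredients are established in Sections~\ref{s:restrict} and~\ref{s:compare}, and combined in Section~\ref{s:proof}.
Section~\ref{s:tame} treats the case of a dense $g$-vector fan.

\section{Positroid varieties and their seeds}
\label{s:positroids}

\subsection{Cluster structures and plabic graphs}

Let $R$ be an integral domain over $\CC$, with fraction field $K$.
A \emph{seed} $s=(x,B)$ consists of algebraically independent generators $x_1,\dotsc,x_m$ of $K$, indexed by the vertices of an ice quiver, and the exchange matrix $B$ of this quiver.
The matrix has a column $b_j$ for each mutable vertex $j$, with entries $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$.
(The opposite sign is used in \cite{Pre}, which makes no difference to quasi-coincidence.)
We write
\[x^v=\prod_ix_i^{v_i},\qquad \yhat_j=\yhat_j(s)=x^{b_j},\qquad L_s=\CC[x_1^{\pm1},\dotsc,x_m^{\pm1}].\]
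In the mutated seed $\mu_js$, the variable $x_j$ is replaced by
\begin{equation}
\label{eq:exchange}
x_j'=x^{[-b_j]_+}(1+\yhat_j)/x_j,
\end{equation}
where $[v]_+$ is the componentwise maximum of $v$ and $0$.
A \emph{cluster monomial} of $s$ is a Laurent monomial $x^v$ with $v_j\geq0$ for all mutable $j$.
Throughout, we exclude isolated mutable vertices, so that $b_j\ne0$; the variable at such a vertex would be a unit.

\begin{defn}
A \emph{cluster structure} on $R$ is a mutation class of seeds such that $R$ contains all cluster variables and the inverses of the frozen variables, and $R\subseteq L_s$ for every seed $s$.
It is \emph{upper} if $R=\bigcap_sL_s$.
It has \emph{full rank} if the columns of $B$ are linearly independent, and \emph{really full rank} if the rows of $B$ span the lattice of all integer row vectors.
\end{defn}

This includes any identification of $R$ with a cluster algebra or an upper cluster algebra, with frozen variables inverted.
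Note that $L_s$ is the localisation of $R$ at the variables of $s$.
Both rank conditions are invariant under mutation, which multiplies $B$ on each side by a unimodular matrix \cite[\S3]{BFZ}.

We refer to \cite{Pos,KLS,Lam} for the following material.
Positroids $\posit$ of type $(k,n)$ correspond to \emph{bounded affine permutations}: bijections $f\colon\ZZ\to\ZZ$ with $f(i+n)=f(i)+n$, $i\leq f(i)\leq i+n$ and $\sum_{i=1}^n(f(i)-i)=kn$.
We write $\sigma_i$ for the simple reflections of the affine symmetric group and $\ell$ for the length.
The equations $\Delta_I=0$, for $I\notin\posit$, define an irreducible subvariety $\cone_\posit$ of the affine cone over $\Gr(k,n)$, of dimension $k(n-k)-\ell(f)+1$.
Let $N_i$ be the lexicographically minimal element of $\posit$ for the order $i<i+1<\dotsb<i-1$.
Then $\cone^\circ_\posit$ is the dense open subset on which all $\Delta_{N_i}$ are non-zero, and we put $R_\posit=\CC[\cone^\circ_\posit]$.
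The \emph{uniform} positroid, for which $f(i)=i+k$, gives the big cell.

A reduced plabic graph $G$ for $\posit$ has boundary vertices $1,\dotsc,n$ in clockwise order.
Its strands turn maximally left at white nodes and maximally right at black nodes, and run from $i$ to $f(i)$ modulo $n$.
The \emph{target label} $I_j$ of a face $j$ is the set of targets of the strands having $j$ on their left, and the \emph{source label} is the set of their sources.
The boundary face between $i-1$ and $i$ has target label $N_i$.
The quiver of $G$ has a vertex for each face, frozen for boundary faces, and an arrow across each bicoloured edge, with the black node on its left.
With the variables $x_j=\Delta_{I_j}$, it forms a seed $s_G$.

\begin{thm}
\label{t:background}
Let $\posit$ be a positroid.
\begin{enumerate}
\item The seeds $s_G$, for the reduced plabic graphs $G$ of $\posit$, all belong to one upper cluster structure $\eta_\posit$ on $R_\posit$.
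\item If $\posit$ is uniform, then the cluster variables of $\eta_\posit$ are polynomials in the Pl\"ucker coordinates, and include all of these coordinates.
\item\label{t:background-red} The mutable part of the quiver of $G$ has a green-to-red sequence.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is \cite[Thm.~3.5]{GL}, in the form given in \cite[Thm.~2.15, Prop.~2.16]{Pre}, together with the fact \cite{Pos} that any two of the graphs are related by local moves.
Part (b) is proved in \cite{Sco}, and part (c) is \cite[Thm.~1.2]{FS}.
\end{proof}

We call $\eta_\posit$ the \emph{target-labelled} structure.
Seeds and cluster variables for the uniform positroid are called \emph{Grassmannian}.
By (b), Grassmannian cluster variables can be restricted to every $\cone_\posit$.

\subsection{Bridges}

Suppose that $f(i)>f(i+1)$.
To add a \emph{source bridge} to $G$, place a white node on the boundary edge at $i$ and a black node on the boundary edge at $i+1$, and join them.
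(A lollipop at $i$ or $i+1$ has the same colour as the new node, and is merged with it.)
The resulting graph $G^+$ is reduced, its permutation is $f\sigma_i$, and its positroid $\posit^+$ contains $\posit$ \cite[\S7]{Lam}.
Symmetrically, if $f^{-1}(i)>f^{-1}(i+1)$, then adding a \emph{target bridge}, with the colours exchanged, gives a reduced graph with permutation $\sigma_if$.

In either case the length drops by one, and the faces of the new graph are those of $G$ together with a boundary face $*$ cut off by the bridge.
The arrows at interior faces of $G$ do not change, and neither do the routes of the strands within $G$.
A source bridge exchanges the sources $i$ and $i+1$ and keeps all targets, while a target bridge exchanges the targets $i$ and $i+1$ and keeps all sources.

\begin{prop}
\label{p:bridge}
Let $G^+$ be obtained from $G$ by adding a source bridge.
\begin{enumerate}
\item The faces of $G$ keep their target labels, and $I_*\notin\posit$.
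\item At most one boundary face $j$ of $G$ is interior in $G^+$.
Row $*$ of the exchange matrix of $G^+$ has entry $1$ in column $j$, if there is such a face, and is otherwise zero.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim follows from the description of the strands.
Crossing the bridge shows that $I_*$ is obtained from $N_{i+1}$ by replacing $f(i)$ by $f(i+1)$, modulo $n$.
Since $i+1\leq f(i+1)<f(i)\leq i+n$, this set is lexicographically smaller than $N_{i+1}$ in the order starting at $i+1$, and so is not in $\posit$.

Only the face of $G$ between $i$ and $i+1$ loses a boundary arc.
It meets $*$ along the bridge alone, and the arrow there points away from $*$.
All other neighbours of $*$ are boundary faces.
\end{proof}

\begin{cor}
\label{c:top}
Any reduced plabic graph $G$ can be extended by source bridges to a graph $\Gtop$ for the uniform positroid.
Moreover, every $\eta_\posit$ has really full rank.
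\end{cor}
\begin{proof}
A source bridge can be added unless $f$ is increasing, in which case $f(i)=i+k$.
By Proposition~\ref{p:bridge}(b), $\eta_\posit$ has really full rank if and only if $\eta_{\posit^+}$ does.
This property therefore holds for all positroids of type $(k,n)$ or for none, and it holds for a graph made of lollipops, which has no interior faces.
\end{proof}

\section{Quasi-coincidence, rescaling and reversal}
\label{s:quasi}

\begin{defn}
Two cluster structures on $R$ \emph{quasi-coincide} if their frozen variables generate the same subgroup $\mathcal{F}$ of $R^\times$, and they have seeds $s=(x,B)$ and $t=(z,B')$, respectively, whose mutable vertices can be identified so that $z_j/x_j\in\mathcal{F}$ and $\yhat_j(t)=\yhat_j(s)$ for all mutable $j$.
\end{defn}

This relation between $s$ and $t$ is preserved by mutation, and the definition is equivalent to \cite[Def.~3.6]{Pre}; see \cite[\S\S2--3]{Fra}.
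In particular, quasi-coincident structures have the same cluster monomials.

\begin{defn}
A \emph{rescaling} of a cluster structure replaces a seed $(x,B)$ by $((\lambda_ix_i)_i,B)$, where $\lambda\in(\CC^\times)^m$ satisfies $\lambda^{b_j}=1$ for all mutable $j$.
A \emph{reversal} negates the columns $b_j$ for $j$ in a union of connected components of the mutable quiver.
\end{defn}

Both operations commute with mutation, and so produce cluster structures on $R$.
The first multiplies each cluster variable by a scalar, and the second does not change the clusters.
Neither preserves the quasi-coincidence class in general, as one sees already for $\Gr(2,4)$, so any uniqueness statement must allow for them.

The next lemma is standard; compare \cite[\S4]{BFZ} and \cite{GLS}.

\begin{lem}
\label{l:divide}
Let $s=(x,B)$ be a seed of a cluster structure on $R$.
\begin{enumerate}
\item Let $h\in L_s\cap L_{\mu_js}$, and write $h=\sum_ah_ax_j^a$ with each $h_a$ independent of $x_j$.
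Then $1+\yhat_j$ divides $h_a$ whenever $a<0$.
\item Any element of $R$ which is a unit of $L_s$, and in particular any factor in $R$ of a cluster monomial of $s$, is a scalar multiple of a cluster monomial of $s$.
\item The units of $R$ are the non-zero scalar multiples of Laurent monomials in the frozen variables, and mutable cluster variables are irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), expand $h$ in powers of $x_j'$ and substitute \eqref{eq:exchange}.
A unit of $L_s$ has the form $\lambda x^v$, and if it lies in $R$ then $v_j\geq0$ for all mutable $j$, by (a).
This proves (b), from which (c) follows.
\end{proof}

We now show that a cluster structure is determined by any one of its tori.

\begin{prop}
\label{p:torus}
Let $s=(x,B)$ and $t=(z,B')$ be seeds of cluster structures $\eta$ and $\nu$ on $R$, and assume that $z_i=\lambda_ix^{a_i}$ is a unit of $L_s$ for every $i$.
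Then $L_s=L_t$, and the mutable vertices can be identified so that
\[z_j/x_j\in R^\times,\qquad \yhat_j(t)=\yhat_j(s)^{\varepsilon_j},\qquad\varepsilon_j=\pm1.\]
After rescaling by $\lambda^{-1}$ and reversing at the vertices with $\varepsilon_j=-1$, the structure $\nu$ quasi-coincides with $\eta$.
\end{prop}
\begin{proof}
The degree of $\CC(x)$ over $\CC(z)$ is the index in $\ZZ^m$ of the lattice spanned by the $a_i$.
Both fields are $K$, so the $a_i$ form a basis and $L_s=L_t$.
By Lemma~\ref{l:divide}, the frozen variables of either seed form a basis of $R^\times/\CC^\times$.
Modulo $R^\times$, the mutable variables of each seed are then expressed in those of the other by two mutually inverse matrices of non-negative integers.
Such matrices are permutation matrices, so after reindexing we have $z_j/x_j\in R^\times$.

In particular, $z_i$ does not involve $x_j$ when $j$ is mutable and $i\ne j$.
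Applying Lemma~\ref{l:divide}(a) to $z_j'\in R$, we find that $1+\yhat_j(s)$ divides $1+\yhat_j(t)$ in $L_s$.
By symmetry the two binomials differ by a unit, and comparing their terms gives $\yhat_j(t)=\yhat_j(s)^{\pm1}$.
The coefficients in this identity show that $\lambda^{b'_j}=1$, and the exponents show that $b'_{ij}=\varepsilon_jb_{ij}$ for mutable $i$.
Skew-symmetry now forces $\varepsilon_i=\varepsilon_j$ whenever $b_{ij}\ne0$.
Thus the stated rescaling and reversal are defined, and they have the required effect.
\end{proof}

\section{Restriction from the Grassmannian}
\label{s:restrict}

\subsection{Initial forms}

In this subsection, we fix a cluster structure of full rank.
We will use the separation formulae \cite[Props.~3.9, 3.13, Cor.~6.3]{FZ}, sign-coherence \cite[Thm.~1.7]{DWZ} and tropical duality \cite[Thm.~1.2]{NZ}, in the following form.

\begin{thm}
\label{t:separation}
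Let $s=(x,B)$ and $t=(z,B')$ be seeds, and write $\yhat=(\yhat_j(s))_j$.
Then
\[z_i=x^{g_i}F_i(\yhat),\qquad\yhat_l(t)=\yhat^{c_l}\prod_iF_i(\yhat)^{b'_{il}},\]
where each $F_i$ is a polynomial with constant term $1$, and $g_1,\dotsc,g_m$ is a basis of $\ZZ^m$.
The entries of each $c_l$ are all non-negative or all non-positive, and $\langle c_l,g_i\rangle=\delta_{li}$, where $c_l$ is extended by zero on the frozen vertices.
\end{thm}

A \emph{weight} for $s$ is a vector $w\in\RR^m$.
For $0\ne h\in L_s$, let $w(h)$ be the minimum of $\langle w,v\rangle$ over the monomials $x^v$ occurring in $h$, and let the \emph{initial form} $\init_w(h)$ be the sum of the terms attaining this minimum.
These extend to a valuation on $K$ and a multiplicative map on $K^\times$.

\begin{lem}
\label{l:monomial}
Suppose that $z_1,\dotsc,z_m\in K$ have algebraically independent initial forms $\zeta_i=\init_w(z_i)$.
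Let $q\ne0$ be a Laurent polynomial, with initial form $q_0$ for the weight $(w(z_i))_i$.
Then $\init_w(q(z))=q_0(\zeta)$.
In particular, if $z$ is the cluster of a seed, then the valuation $w$ is also defined by a weight for that seed.
\end{lem}
\begin{proof}
The terms of least value in $q(z)$ have initial forms summing to $q_0(\zeta)$, which is non-zero by algebraic independence.
\end{proof}

\begin{defn}
Let $J$ be a set of mutable vertices.
A weight $w$ for $s$ is \emph{$J$-adapted} if $w(\yhat_j)=0$ for $j\in J$, and $w(\yhat_j)>0$ for all other mutable $j$.
It is \emph{positive} if it is $\varnothing$-adapted.
\end{defn}

Such weights exist for every $J$, since $B$ has full rank.
If $w$ is $J$-adapted and $j\in J$, then $x_j'$ is homogeneous.
By Lemma~\ref{l:monomial}, we may then regard $w$ as a weight for $\mu_js$ without changing the valuation or the map $\init_w$.
It is again $J$-adapted, since mutation inverts $\yhat_j$ and multiplies the other $\yhat$-variables by powers of $\yhat_j$ and $1+\yhat_j$.

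If $\init_w(h)=\lambda x^g$ for all positive $w$, we write $g_s(h)=g$.
In Theorem~\ref{t:separation}, we have $g_s(z_i)=g_i$ and $g_s(\yhat_l(t))=Bc_l$.

For $J$-adapted $w$, the form $\init_w(z_i)$ is obtained by setting to zero the arguments of $F_i$ outside $J$.
This is Qin's freezing operator, and the next statement is a version of \cite[Thm.~5.11]{Qin-freeze} for a whole cluster at once.
Closely related statements appear in \cite{CL-den,FL,Mul}; we give a direct proof of the form that we need.

\begin{prop}
\label{p:freeze}
Let $w$ be $J$-adapted for $s$, and let $t=(z,B')$ be any seed.
Then there is a seed $s'$, obtained from $s$ by mutations in $J$, such that every $\init_w(z_i)$ is a Laurent monomial in the variables of $s'$, with non-negative exponents at the vertices of $J$.
\end{prop}
\begin{proof}
The condition on exponents is automatic: for $j\in J$ we have $z_i\in L_{\mu_js'}$, hence $\init_w(z_i)\in L_{\mu_js'}$, and Lemma~\ref{l:divide}(a) applies.

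The statement is clear for $t=s$.
We assume it for $t$ and prove it for $\mu_lt$.
Replacing $s$ by $s'$, we may suppose that $s'=s$.
In the notation of Theorem~\ref{t:separation}, the initial form of $F_i(\yhat)$ contains the term $1$, and so equals $1$.
Thus $\init_w(z_i)=x^{g_i}$, with $g_i$ non-negative on $J$, and $\init_w(\yhat_l(t))=\yhat^{c_l}$.

If $c_l$ is not supported in $J$, then $w(\yhat^{c_l})\ne0$ by sign-coherence.
Hence $\init_w(1+\yhat_l(t))$ is $1$ or $\yhat^{c_l}$, and $\init_w(z_l')$ is a Laurent monomial in $x$.

Suppose instead that $c_l$ is supported in $J$.
Since $\langle c_l,g_l\rangle=1$, its entries are non-negative.
For $i\ne l$, the equation $\langle c_l,g_i\rangle=0$ then forces $g_i$ to vanish on the support of $c_l$.
These $g_i$ span a hyperplane, so the support is a single vertex $j$, and $c_l$ and $g_l$ both have entry $1$ at $j$.
It follows that $\init_w(z_i)$ does not involve $x_j$ for $i\ne l$, and that
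\[\init_w(z_l')=x^v(1+\yhat_j)/x_j\]
for some $v$ with $v_j=0$.
All of these are Laurent monomials in the variables of $\mu_js$.
\end{proof}

\subsection{Restriction of cluster monomials}

\begin{thm}
\label{t:restrict}
Let $\posit$ be a positroid and $t$ a Grassmannian seed.
Then $\eta_\posit$ has a seed $p$ such that each variable $z$ of $t$ restricts to zero or to a cluster monomial of $p$.

Moreover, let $G$ be a reduced plabic graph for $\posit$, and choose $\Gtop$ as in Corollary~\ref{c:top}.
If the restriction $z|_\posit$ is non-zero, then $g_{s_{\Gtop}}(z)$ is the extension by zero of $g_{s_G}(z|_\posit)$.
\end{thm}
\begin{proof}
By induction on the number of bridges between $G$ and $\Gtop$, we may assume the result for the graph $G^+$ obtained by adding the first of them.
Let $p^+$ be the resulting seed of $\eta_{\posit^+}$, and let $J$ be the set of interior faces of $G$.
Let $w$ be the weight for $s_{G^+}$ which is $1$ at $*$ and $0$ elsewhere.
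It is $J$-adapted by Proposition~\ref{p:bridge}(b).

If $z^+=z|_{\posit^+}$ is zero, then so is $z|_\posit$.
Otherwise, write $z^+=x_*^aq/M$, where $a=w(z^+)$, the polynomial $q$ in the variables of $s_{G^+}$ is not divisible by $x_*$, and $M$ is a monomial in the variables other than $x_*$.
The identity
\[x_*^{[-a]_+}Mz=x_*^{[a]_+}q\]
between polynomials in Pl\"ucker coordinates holds on all of $\cone_{\posit^+}$, and hence on $\cone_\posit$.
By Proposition~\ref{p:bridge}(a), $x_*$ vanishes there, while the other variables restrict to the algebraically independent variables of $s_G$.
Thus $q$ and $M$ have non-zero restrictions.
It follows that $a\geq0$, that $z|_\posit=0$ if $a>0$, and that
\begin{equation}
\label{eq:res-init}
z|_\posit=\init_w(z^+)\quad\text{if $a=0$},
\end{equation}
where we identify the variables with the same label on the two varieties.

Apply Proposition~\ref{p:freeze} to $w$ and $p^+$, obtaining a sequence of mutations in $J$ from $s_{G^+}$ to a seed $s'$.
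The frozen variables of $p^+$ are variables of $s'$ at vertices outside $J$.
Hence each $\init_w(z^+)$ is a Laurent monomial in the variables of $s'$, with non-negative exponents in $J$.
The columns indexed by $J$ agree for $G$ and $G^+$, so the same mutations take $s_G$ to a seed $p$ whose variables are those of $s'$ other than $x_*$.
These variables have weight $0$, so $x_*$ does not occur in $\init_w(z^+)$ when $a=0$.
By \eqref{eq:res-init}, $z|_\posit$ is then a cluster monomial of $p$.

Finally, write $z^+=x^gF(\yhat)$ in $s_{G^+}$.
Then $g_*=a$, and $\init_w(z^+)$ is obtained by setting to zero the arguments of $F$ outside $J$.
So \eqref{eq:res-init} also gives the statement about $g$-vectors.
\end{proof}

\section{Comparison of cluster structures}
\label{s:compare}

In this section, $\eta$ is an upper cluster structure of full rank on a domain $R$, and $\nu$ is an arbitrary cluster structure on $R$.
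We let $s=(x,B)$ be a seed of $\eta$, and $t=(z,B')$ a seed of $\nu$.
By \cite[Cors.~1.7, 1.9]{BFZ}, the assumptions on $\eta$ imply that
\begin{equation}
\label{eq:bound}
R=L_s\cap\bigcap_{j}L_{\mu_js}.
\end{equation}

\begin{lem}
\label{l:dvr}
Let $\mathcal{O}$ be the localisation of $L_t$ at the prime ideal generated by an irreducible element.
Then $\mathcal{O}$ contains $L_p$, where $p$ is either $s$ or one of the $\mu_js$.
\end{lem}
\begin{proof}
We have $\mathcal{O}=S^{-1}R$ for $S=R\cap\mathcal{O}^\times$.
Localisation commutes with finite intersections, so $\mathcal{O}=\bigcap_pS^{-1}L_p$ by \eqref{eq:bound}.
A ring between the discrete valuation ring $\mathcal{O}$ and its fraction field equals one of the two, and so $S^{-1}L_p=\mathcal{O}$ for some $p$.
\end{proof}

The next lemma is an algebraic form of the fact that the volume form and tropical points of a log Calabi--Yau variety do not depend on a choice of torus \cite[\S1]{GHK}.

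\begin{lem}
\label{l:jacobian}
For any weight $w$ for $s$, the forms $\init_w(z_i)$ are algebraically independent, and the same holds with $s$ and $t$ exchanged.
Hence the weights for $s$ and the weights for $t$ define the same set of valuations on $K$.
\end{lem}
\begin{proof}
Consider the logarithmic Jacobian
\[\delta=\det\Bigl(\frac{z_l}{x_i}\frac{\partial x_i}{\partial z_l}\Bigr)\in K^\times.\]
By \eqref{eq:exchange}, it changes only by a sign when $s$ is mutated.
Given $\mathcal{O}$ as in Lemma~\ref{l:dvr}, we may therefore compute $\delta$ using a seed whose variables are units of $\mathcal{O}$, and so $\delta\in\mathcal{O}$.
As $L_t$ is factorial, this shows that $\delta\in L_t$.
Every weight for $t$ is non-negative on each entry of the matrix, and hence on $\delta$.
A Laurent polynomial with this property is constant.

Now let $w$ be a weight for $s$, and put $\zeta_i=\init_w(z_i)$ and $D_l=x_l\,\partial/\partial x_l$.
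Each $D_l\zeta_i/\zeta_i$ is homogeneous of weight $0$, and differs from $D_lz_i/z_i$ by zero or by an element of positive value.
Since $\det(D_lz_i/z_i)=\delta^{-1}$ is a non-zero constant, we get $\det(D_l\zeta_i/\zeta_i)=\delta^{-1}$.
Thus the $\zeta_i$ are algebraically independent.
This last argument is symmetric in $s$ and $t$, and the final claim follows from Lemma~\ref{l:monomial}.
\end{proof}

We now come to the key step.
The derivation in its proof plays the role of the Hamiltonian vector field of $\log x_j$, and the argument is related to Cao's theorem \cite{Cao} that log-canonical cluster variables are compatible.

\begin{prop}
\label{p:shared}
Suppose that $z_l/x_j\in R^\times$ for some mutable variables $x_j$ of $s$ and $z_l$ of $t$.
Then no negative power of $x_j$ occurs in the expansion of any $z_i$ in $L_s$, and no negative power of $z_l$ occurs in the expansion of any $x_i$ in $L_t$.
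\end{prop}
\begin{proof}
Choose a weight $w$ for $s$ with $w(\yhat_i)=\delta_{ij}$ for all mutable $i$, and let $D=\sum_iw_ix_i\,\partial/\partial x_i$.
Every $x_i$ is an eigenvector of $D$, as is $x_i'$ for $i\ne j$, while
\begin{equation}
\label{eq:D}
Dx_j'=\lambda x_j'+M/x_j
\end{equation}
for a scalar $\lambda$ and a Laurent monomial $M$ in the $x_i$ with $i\ne j$.
So the derivation $x_jD$ preserves each ring on the right of \eqref{eq:bound}.
It therefore preserves $R$, and its localisation $L_t$.
Since $x_j$ is a unit of $L_t$, we see that $Dz_i/z_i\in L_t$.

By Lemma~\ref{l:jacobian}, any weight $u$ for $t$ is also a weight for $s$, so $u(Dz_i)\geq u(z_i)$.
Hence $Dz_i/z_i$ is constant, which means that $z_i\in L_s$ is $w$-homogeneous.
The coefficients of the powers of $x_j$ in $z_i$ are then also homogeneous.
But $1+\yhat_j$ is not homogeneous, so it divides no non-zero homogeneous element.
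The first claim now follows from Lemma~\ref{l:divide}(a).

As the $z_i$ are eigenvectors, the eigenspaces of $D$ also grade $L_t$, and each $x_i$ is homogeneous.
The second claim thus follows in the same way, provided that $D\yhat_l(t)\ne0$.
Suppose that $D\yhat_l(t)=0$.
Then $z_l'$ is an eigenvector, so $D$ preserves $L_{\mu_lt}$.
The element $z_l$ is not a unit of this ring; let $\mathcal{O}$ be the localisation at one of its irreducible factors, which $D$ also preserves.
Since $x_j$ is not a unit of $\mathcal{O}$, Lemma~\ref{l:dvr} applied to $\mu_lt$ gives $L_{\mu_js}\subseteq\mathcal{O}$.
Thus $x_j'\in\mathcal{O}$ and $M\in\mathcal{O}^\times$, and \eqref{eq:D} yields the contradiction $x_j^{-1}\in\mathcal{O}$.
\end{proof}

\begin{thm}[Cao--Li \cite{CL-den}]
\label{t:CL}
In any cluster algebra, if the expansion of a cluster variable $a$ in some cluster contains no negative power of the mutable variable $x_j$, then $a$ and $x_j$ lie in a common cluster.
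A set of cluster variables, any two of which lie in a common cluster, is contained in a single cluster.
\end{thm}

\begin{thm}
\label{t:one-cluster}
Let $\eta$ be an upper cluster structure of full rank on $R$, and let $\nu$ be any cluster structure on $R$.
Suppose that one of the two has a cluster in which each variable divides some cluster monomial of the other.
Then $\nu$ quasi-coincides with $\eta$ after a rescaling and a reversal.
\end{thm}
\begin{proof}
Suppose first that the cluster is that of the seed $t$ of $\nu$.
By Lemma~\ref{l:divide}, each mutable $z_i$ is irreducible, and is a scalar multiple of a cluster monomial of $\eta$.
It is therefore the product of a unit and a single mutable cluster variable $a_i$ of $\eta$.

Given $l$, apply Proposition~\ref{p:shared} to $t$ and a seed of $\eta$ containing $a_l$.
It shows that no $a_i$ has $a_l$ in its denominator.
By Theorem~\ref{t:CL}, all of the $a_i$ belong to one seed $s$.
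Every $z_i$ is then a unit of $L_s$, and Proposition~\ref{p:torus} applies.

If the given cluster is that of a seed $s$ of $\eta$, the same argument, using the other half of Proposition~\ref{p:shared}, gives a seed $t$ of $\nu$ such that every $x_i$ is a unit of $L_t$.
Then $L_s=L_t$, and we conclude by Proposition~\ref{p:torus} again.
\end{proof}

\section{Proof of the uniqueness theorem}
\label{s:proof}

\begin{thm}
\label{t:main}
Let $\posit$ be any positroid, and let $\nu$ be any cluster structure on $R_\posit=\CC[\cone_\posit^\circ]$.
The following are equivalent.
\begin{enumerate}
\item After a rescaling and a reversal, $\nu$ quasi-coincides with the target-labelled structure $\eta_\posit$.
\item Every non-zero Pl\"ucker coordinate is a scalar multiple of a cluster monomial of $\nu$.
\item In some cluster of $\nu$, each variable divides a non-zero Pl\"ucker coordinate.
\item In some cluster of $\nu$, each variable divides the non-zero restriction of a Grassmannian cluster variable.
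\end{enumerate}
If $\nu$ has a cluster consisting of Pl\"ucker coordinates, or more generally of restrictions of Grassmannian cluster variables, then no rescaling is needed in \textup{(a)}.
\end{thm}
\begin{proof}
By Theorem~\ref{t:background} and Corollary~\ref{c:top}, the structure $\eta_\posit$ is upper and of full rank.
By Theorem~\ref{t:restrict}, the non-zero restrictions of Grassmannian cluster variables, among them the non-zero Pl\"ucker coordinates, are cluster monomials of $\eta_\posit$.

Assume (a).
Then $\nu$ and $\eta_\posit$ have the same cluster monomials up to scalars, which gives (b).
Moreover, $\nu$ has a cluster agreeing with that of $s_G$ up to units, which gives (c) and hence (d).
Conversely, (b) implies (a) by Theorem~\ref{t:one-cluster} applied to the cluster of $s_G$, and (d) implies (a) by the same theorem applied to the given cluster of $\nu$.

For the last statement, the proof of Theorem~\ref{t:one-cluster} expresses the given cluster as $z_i=\lambda_ix^{a_i}$ in a seed of $\eta_\posit$.
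Each $z_i$ is a cluster monomial of $\eta_\posit$, so it has a term with coefficient $1$ by Theorem~\ref{t:separation}.
Thus $\lambda_i=1$.
\end{proof}

We next give a criterion for the reversal to be unnecessary too.
Call a seed $t$ in the fraction field of $R_\posit$ a \emph{subseed} of a Grassmannian seed $\tilde t$ if it is obtained by freezing some vertices of $\tilde t$, deleting some frozen vertices which then have no mutable neighbours, and restricting the remaining variables to $\cone_\posit^\circ$.
For example, $s_G$ is a subseed of $s_{\Gtop}$.

\begin{prop}
\label{p:subseed}
If a cluster structure $\nu$ on $R_\posit$ contains a subseed of a Grassmannian seed, then $\nu$ quasi-coincides with $\eta_\posit$.
\end{prop}
\begin{proof}
Let $t$ be a subseed of $\tilde t$, with variables $z_i=\tilde z_i|_\posit$.
By Theorem~\ref{t:restrict}, the $z_i$ are cluster monomials of one seed $p$ of $\eta_\posit$.
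Proposition~\ref{p:torus} applies with all $\lambda_i=1$, giving $\yhat_l(t)=\yhat_l(p)^{\varepsilon_l}$, and we must show that $\varepsilon_l=1$.

Write $s=s_G$ and $\tilde s=s_{\Gtop}$, and extend by zero all vectors indexed by faces of $G$.
The exchange matrix $\widetilde{B}$ of $\tilde s$ then contains the columns of that of $s$.
Theorem~\ref{t:restrict} gives $g_s(z_i)=g_{\tilde s}(\tilde z_i)$, and hence $g_s(\yhat_l(t))=g_{\tilde s}(\yhat_l(\tilde t))$.
Let $c$ and $\tilde c$ be the $l$-th $c$-vectors of $p$ relative to $s$ and of $\tilde t$ relative to $\tilde s$.
The last identity reads $\varepsilon_l\widetilde{B}c=\widetilde{B}\tilde c$, so $\tilde c=\varepsilon_lc$.
Since $z_l$ is the $l$-th variable of $p$ up to frozen factors, Theorem~\ref{t:separation} gives
\[1=\langle\tilde c,g_{\tilde s}(\tilde z_l)\rangle=\varepsilon_l\langle c,g_s(z_l)\rangle=\varepsilon_l.\qedhere\]
\end{proof}

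Let us check that this contains the earlier results.
Let $\posit$ be loopless, with bounded affine permutation $f$, so that $f(i)>i$ for all $i$.
The relabellings of \cite[Thm.~4.21]{FSB} come from factorisations $f=f'v$, with $v$ in the affine symmetric group, such that
\[\ell(f)=\ell(f')+\ell(v)=\ell(vf').\]
The first equality is the condition there on the circular weak order.
It implies that $(f')^{-1}$ preserves the order of any pair whose order is preserved by $f^{-1}$, and applying this to $b<f(b)\leq b+n$ shows that $vf'=(f')^{-1}ff'$ is bounded and loopless.
The second equality is then the condition on dimensions.
One takes a reduced plabic graph $H$ for $vf'$, and replaces each target label $I$ by $v^{-1}(I)$ modulo $n$.
Fraser and Sherman-Bennett show that the resulting seed defines a cluster structure on $R_\posit$.

\begin{cor}[Pressland \cite{Pre}, Wu \cite{Wu}]
\label{c:known}
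The source-labelled structure, and each structure from a relabelled plabic graph, quasi-coincides with $\eta_\posit$.
\end{cor}
\begin{proof}
Adding target bridges preserves source labels, and eventually produces a graph for the uniform positroid.
The source labels of such a graph are the target labels of a rotation of it.
Hence the source-labelled seed of $G$ is a subseed of a Grassmannian seed.

For a relabelled graph, choose a reduced word $v=\sigma_{i_1}\dotsm\sigma_{i_r}$.
Since $\ell(vf')=\ell(v)+\ell(f')$, we may add target bridges to $H$ at $i_1,\dotsc,i_r$ in turn.
This changes the target label $I$ of each face of $H$ to $v^{-1}(I)$.
Adding source bridges as in Corollary~\ref{c:top} then exhibits the relabelled seed as a subseed of a Grassmannian seed.
In both cases, Proposition~\ref{p:subseed} applies.
\end{proof}

\begin{eg}
Consider the positroid of type $(3,7)$ from \cite[Ex.~2.18]{Pre}, on which $\Delta_{234}$, $\Delta_{456}$, $\Delta_{457}$, $\Delta_{467}$ and $\Delta_{567}$ vanish.
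It has a target-labelled seed with frozen labels $123$, $235$, $345$, $145$, $156$, $167$, $127$ and mutable labels $135$, $137$, $157$.
The product $\Delta_{147}\Delta_{235}$ is computed there to be a cluster variable of $\eta_\posit$.
In accordance with Theorem~\ref{t:restrict}, it is the restriction of the Grassmannian cluster variable $\Delta_{147}\Delta_{235}-\Delta_{157}\Delta_{234}$.

A three-term Pl\"ucker relation gives $\Delta_{357}=\Delta_{157}\Delta_{345}/\Delta_{145}$ in $R_\posit$.
We may therefore replace $\Delta_{157}$ by $\Delta_{357}$ in the seed above, adjusting the frozen rows so as to keep the $\yhat$-variables.
This gives a cluster of Pl\"ucker coordinates containing the labels $357$ and $145$, which are not weakly separated.
Thus the seeds allowed in Theorem~\ref{t:main} include some which are neither relabelled plabic seeds nor subseeds of Grassmannian plabic seeds.
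\end{eg}

\section{Dense $g$-vector fans}
\label{s:tame}

We now show that the conditions of Theorem~\ref{t:main} often hold automatically.
Let $\eta$ be an upper cluster structure of really full rank on a domain $R$, whose mutable quiver has a green-to-red sequence.
Let $t=(z,B')$ be a seed of an arbitrary cluster structure $\nu$ on $R$.

The existence of a green-to-red sequence is invariant under mutation \cite{Mul}.
So by \cite[Prop.~2.10]{BDP}, for each seed $s$ of $\eta$ there is a seed $s^-$ which, after reindexing, has the same mutable quiver as $s$ and has $c$-vectors $-e_j$ relative to $s$.
By Theorem~\ref{t:separation}, the mutable parts of its $g$-vectors are also the $-e_j$.
Since $c$-vectors depend only on the mutable quiver, running the same sequence backwards from $s$ gives a seed $p$ with $p^-=s$.

\begin{lem}
\label{l:wall}
Let $s=(x,B)$ be a seed of $\eta$, and let $w$ be $J$-adapted for $s$, with $|J|\leq1$.
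Then there is a seed $s'$, obtained from $s$ by mutations in $J$, such that every $\init_w(z_i)$ is a unit of $L_{s'}$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:jacobian}, the forms $\zeta_i=\init_w(z_i)$ generate a Laurent polynomial ring $S=\CC[\zeta_1^{\pm1},\dotsc,\zeta_m^{\pm1}]\subseteq K$.
Since $R\subseteq L_t$, Lemma~\ref{l:monomial} shows that $S$ contains the initial form of every element of $R$.
In particular, it contains all $x_i$, the inverses of the frozen variables, and $x_j'$ for $j\in J$.

Let $i\notin J$ be mutable, let $u$ be the $i$-th variable of $s^-$, and put $g=g_s(u)$.
Then $\init_w(u)$ contains the term $x^g$, and $g$ vanishes on $J$.
The Laurent monomial provided by Proposition~\ref{p:freeze} therefore cannot involve $x_j'$ for $j\in J$, and so $\init_w(u)=x^g$.
Hence $x_i$ is a unit of $S$.

If $J=\{j\}$, it follows that $\yhat_j=\lambda\zeta^b$ for some $\lambda$ and $b$.
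The vector $b_j$ is primitive because $\eta$ has really full rank, so $\yhat_j$ is not a proper power in $K$.
Thus $b$ is primitive, and $1+\yhat_j$ is irreducible in $S$.
By \eqref{eq:exchange}, one of $x_j$ and $x_j'$ is a unit of $S$.

In all cases, we have found a seed $s'$ whose variables are units of $S$.
They generate $K$, so $S=L_{s'}$ as at the start of the proof of Proposition~\ref{p:torus}.
\end{proof}

Taking $J=\varnothing$, we see that $\init_w(z_i)$ is a single term for every positive weight $w$.
This term is a locally constant function on the convex set of positive weights, and so is constant.
Hence $g_s(h)$ is defined for every cluster monomial $h$ of $\nu$ and every seed $s$ of $\eta$.
The following argument adapts Qin's characterisation of cluster monomials among compatibly pointed elements \cite{Qin-bases}.

\begin{prop}
\label{p:gvector}
Let $h$ be a cluster monomial of $\nu$, and let $u$ be a cluster monomial of $\eta$.
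If $g_s(h)=g_s(u)$ for one seed $s$ of $\eta$, then $h$ is a scalar multiple of $u$.
\end{prop}
\begin{proof}
We first show that the equality passes from $s$ to $\mu_js$.
Let $w_0$ be $\{j\}$-adapted.
By Lemma~\ref{l:wall} and Proposition~\ref{p:freeze}, each of $\init_{w_0}(h)$ and $\init_{w_0}(u)$ is a unit of $L_s$ or of $L_{\mu_js}$.
Each also lies in both rings, so by Lemma~\ref{l:divide}(a) it has the form
\[\lambda x^g(1+\yhat_j)^{[-g_j]_+}.\]
If $w$ is positive and $\epsilon>0$ is small, then $w_0+\epsilon w$ is positive and $\init_{w_0+\epsilon w}(h)=\init_w(\init_{w_0}(h))$, and likewise for $u$.
So the exponent $g$ equals $g_s(h)=g_s(u)$ in both cases, and $\init_{w_0}(h)$ is proportional to $\init_{w_0}(u)$.
The same perturbation in the seed $\mu_js$ now gives $g_{\mu_js}(h)=g_{\mu_js}(u)$.

The equality thus holds in every seed, and we may assume that $u=x^g$ is a cluster monomial of $s$.
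Choose $p$ with $p^-=s$, and a positive weight $w$ for $p$.
Since $g_p(h)=g_p(u)$, we have $w(h)=w(u)$.
By Theorem~\ref{t:separation} and Lemma~\ref{l:monomial}, the valuation $w$ is also defined by a weight $w'$ for $s$, and $w'(\yhat_j(s))<0$ for all mutable $j$.
The least $w'$-weight of a term of $h\in L_s$ is $w(h)=\langle w',g\rangle$.
On the other hand, $-w'$ is positive for $s$, so the unique term of greatest $w'$-weight is a multiple of $x^{g}$.
Hence this is the only term.
\end{proof}

The \emph{$g$-vector fan} of $\eta$ at $s$ is formed by the cones, one for each seed, spanned by the mutable parts of the vectors $g_s(a)$ for the mutable variables $a$ of that seed.
It is \emph{dense} if the union of these cones is dense in the ambient real vector space.

\begin{thm}
\label{t:dense}
Let $\eta$ be an upper cluster structure of really full rank on $R$, with a green-to-red sequence and a dense $g$-vector fan.
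Then every cluster structure on $R$ quasi-coincides with $\eta$ after a rescaling and a reversal.
\end{thm}
\begin{proof}
The vectors $g_s(z_i)$ are linearly independent by Lemma~\ref{l:jacobian}, and those with $i$ frozen span the frozen coordinates by Lemma~\ref{l:divide}(c).
The mutable parts of the others therefore form a basis, and their positive linear combinations form an open cone.
By density, this meets the interior of a maximal cone of the $g$-vector fan, and it does so in a rational point.
Clearing denominators and adjusting frozen exponents, we find a monomial $h$ in $z$, with positive exponent at every mutable vertex, and a cluster monomial $u$ of $\eta$, such that $g_s(h)=g_s(u)$.
By Proposition~\ref{p:gvector}, every $z_i$ divides $u$.
So all $z_i$ are units of $L_p$ for a seed $p$ containing $u$, and Proposition~\ref{p:torus} applies.
\end{proof}

\begin{cor}
\label{c:tame}
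Suppose that the $g$-vector fan of $\eta_\posit$ is dense.
Then every cluster structure on $R_\posit$ quasi-coincides with $\eta_\posit$ after a rescaling and a reversal, and every automorphism of $\cone^\circ_\posit$ permutes the cluster monomials up to scalars.
The hypothesis holds if
\begin{enumerate}
\item each component of the mutable quiver is mutation equivalent to a quiver of Dynkin type, extended Dynkin type, or type $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$, or
\item $\posit$ is any positroid of type $(k,n)$ with $(k-2)(n-k-2)\leq4$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{t:dense} applies by Theorem~\ref{t:background} and Corollary~\ref{c:top}.
For the statement on automorphisms, apply it to the pullback of $\eta_\posit$.

The quivers listed in (a) have dense $g$-vector fans by \cite[Cor.~1.2]{PY}, and the fan of a disconnected quiver is the product of the fans of its components.
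In case (b), the Grassmannian has finite type \cite{Sco}, or is isomorphic to $\Gr(4,8)$ or $\Gr(3,9)$, of types $E_7^{(1,1)}$ and $E_8^{(1,1)}$ respectively \cite{Fra-braid}.
Its fan at $s_{\Gtop}$ is thus dense.
Let $J$ be the set of interior faces of $G$.
By Proposition~\ref{p:freeze}, projection to the coordinates in $J$ takes each cone of this fan into a cone of the fan of $\eta_\posit$ at $s_G$.
The latter fan is therefore also dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, \emph{Duke Math. J.} \textbf{126} (2005).

\bibitem{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin, On maximal green sequences, \emph{Int. Math. Res. Not.} (2014).

\bibitem{Cao} P.~Cao, $F$-invariant in cluster algebras, arXiv:2306.11438.

\bibitem{CL-den} P.~Cao and F.~Li, The enough $g$-pairs property and denominator vectors of cluster algebras, \emph{Math. Ann.} \textbf{377} (2020).

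\bibitem{CL-uni} P.~Cao and F.~Li, Unistructurality of cluster algebras, \emph{Compos. Math.} \textbf{156} (2020).

\bibitem{CLSBW} R.~Casals, I.~Le, M.~Sherman-Bennett and D.~Weng, Demazure weaves for reduced plabic graphs (with a proof that Muller--Speyer twist is Donaldson--Thomas), arXiv:2308.06184.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations II: Applications to cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{23} (2010).

\bibitem{FL} J.~Fei and T.~Liu, Common crystal lattices and upper global bases for quantum cluster algebras, arXiv:2611.38705.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} \textbf{143} (2007).

\bibitem{FS} N.~Ford and K.~Serhiyenko, Green-to-red sequences for positroids, \emph{J. Combin. Theory Ser. A} \textbf{159} (2018).

\bibitem{Fra} C.~Fraser, Quasi-homomorphisms of cluster algebras, \emph{Adv. in Appl. Math.} \textbf{81} (2016).

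\bibitem{Fra-braid} C.~Fraser, Braid group symmetries of Grassmannian cluster algebras, \emph{Selecta Math.} \textbf{26} (2020).

\bibitem{FSB} C.~Fraser and M.~Sherman-Bennett, Positroid cluster structures from relabeled plabic graphs, \emph{Algebr. Comb.} \textbf{5} (2022).

\bibitem{GL} P.~Galashin and T.~Lam, Positroid varieties and cluster algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{56} (2023).

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, Factorial cluster algebras, \emph{Doc. Math.} \textbf{18} (2013).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, Birational geometry of cluster algebras, \emph{Algebr. Geom.} \textbf{2} (2015).

\bibitem{KLS} A.~Knutson, T.~Lam and D.~E.~Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} \textbf{149} (2013).

\bibitem{Lam} T.~Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in \emph{Current Developments in Mathematics 2014}, International Press, 2016.

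\bibitem{MMSV} K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett and A.~Vidinas, Dimer face polynomials in knot theory and cluster algebras, preprint (2024).

\bibitem{Mul} G.~Muller, The existence of a maximal green sequence is not invariant under quiver mutation, \emph{Electron. J. Combin.} \textbf{23} (2016).

\bibitem{MS} G.~Muller and D.~E.~Speyer, The twist for positroid varieties, \emph{Proc. Lond. Math. Soc.} \textbf{115} (2017).

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, On tropical dualities in cluster algebras, \emph{Contemp. Math.} \textbf{565} (2012).

\bibitem{PY} P.-G.~Plamondon and T.~Yurikusa, Tame algebras have dense $\mathbf{g}$-vector fans, with an appendix by B.~Keller, \emph{Int. Math. Res. Not.} (2023), arXiv:2007.04215.

\bibitem{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Pre} M.~Pressland, Quasi-coincidence of cluster structures on positroid varieties, arXiv:2307.13369.

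\bibitem{Qin-freeze} F.~Qin, Applications of the freezing operators on cluster algebras, arXiv:2407.03186.

\bibitem{Qin-bases} F.~Qin, Bases for upper cluster algebras and tropical points, \emph{J. Eur. Math. Soc.} \textbf{26} (2024).

\bibitem{Sco} J.~Scott, Grassmannians and cluster algebras, \emph{Proc. London Math. Soc.} \textbf{92} (2006).

\bibitem{Wu} Y.~Wu, Quasi-equivalence of relabeled positroid cluster structures, arXiv:2609.30637.

\bibitem{Zho} Y.~Zhou, Cluster structures and subfans in scattering diagrams, \emph{SIGMA} \textbf{16} (2020).

\end{thebibliography}

\end{document}
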